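\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\operatorname{RR}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}

\begin{document}

\title{Cartan's Formula and the Riemann-Roch Number of a Symplectic Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

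\begin{abstract}
Let $M$ be a compact pre-quantized Hamiltonian $G$-orbifold whose moment map
$J$ has $0$ as a regular value. Meinrenken's theorem, conjectured by Guillemin
and Sternberg, identifies the invariant part of the equivariant Riemann-Roch
number of $M$ with the Riemann-Roch number of $J^{-1}(0)/G$. We give a short
proof. It rests on one identity for invariant $(0,q)$-forms, which follows
from Cartan's formula for the Lie derivative. The proof needs no index
formula, no structure theory of $G$, and no analysis of the critical points
of $|J|^2$ outside $J^{-1}(0)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a compact symplectic orbifold, and $L\to M$ a pre-quantum
line bundle, that is, a Hermitian orbifold line bundle with a Hermitian
connection of curvature $-2\pi i\,\omega$. A compatible almost complex
structure splits the $L$-valued forms into spaces $\A^{i,j}(M,L)$, and gives
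an elliptic operator
\begin{equation}
D=\pb+\pb^*:\ \A^{0,even}(M,L)\to\A^{0,odd}(M,L).
\end{equation}
Up to a factor $\sqrt2$, it has the principal symbol of the $\Spin^c$-Dirac
operator. Its index is the Riemann-Roch number $\RR(M,L)$.

Let a compact connected Lie group $G$ act on $L\to M$, preserving the metric
and the connection. We assume that there is an equivariant moment map
$J:M\to\g^*$ which describes the action on $L$ by Kostant's formula:
\begin{equation}\label{kostant}
\iota(\xi_M)\omega=d\langle J,\xi\rangle,\qquad
\xi_L=\operatorname{Lift}(\xi_M)+2\pi\langle J,\xi\rangle\frac{\p}{\p\phi}
\qquad(\xi\in\g).
\end{equation}
Here $\p/\p\phi$ generates multiplication by $e^{i\phi}$ on the fibers. For
an invariant almost complex structure, $\RR(M,L)$ is a virtual representation
of $G$, independent of that structure. We write $\RR(M,L)^G$ for its
invariant part. When $0$ is a regular value of $J$, the quotient
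$M_{red}=J^{-1}(0)/G$ is a symplectic orbifold, pre-quantized by
$L_{red}=(L|J^{-1}(0))/G$. Our purpose is to give a simple proof of the
following result.

\begin{theorem}[Meinrenken \cite{M98}]\label{main}
If $0$ is a regular value of $J$, then
\begin{equation}\label{QR}
\RR(M,L)^G=\RR(M_{red},L_{red}).
\end{equation}
If a second compact connected Lie group $H$ acts on $L\to M$, preserving
$\omega$ and commuting with $G$, then \eqref{QR} holds in the representation
ring $R(H)$.
\end{theorem}

As usual, the multiplicities of the other irreducible representations follow
by applying the theorem to products of $M$ with coadjoint orbits.

Guillemin and Sternberg \cite{GS82} conjectured \eqref{QR}, and proved its
analogue for holomorphic sections on K\"ahler manifolds. Torus actions were
treated in \cite{G94,M96,V96,DGMW}, and further special cases by Jeffrey and
Kirwan \cite{JK97}. The proof in \cite{M98} combines non-abelian symplectic
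cutting with the fixed point formula for orbifolds. Meinrenken and Sjamaar
\cite{MS99} extended the result to singular quotients, which we do not discuss
here.

Three other proofs are known to us, all going back to Witten's idea
\cite{W92} of localizing to the critical set of $|J|^2$. Paradan \cite{P01}
and Paradan-Vergne \cite{PV19} compute the contribution of each critical
component by the index theory of transversally elliptic symbols. Szenes and
Vergne \cite{SV17} obtain a similar decomposition by rearranging the fixed
point formula; together with a stationary phase calculation this yields the
theorem, see Loizides \cite{L19}. The proof of Tian and Zhang \cite{TZ98} is
the closest to ours. They deform $D$ to
\[
D_t=\pb_t+\pb_t^*,\qquad \pb_t=e^{-t|J|^2/2}\,\pb\,e^{t|J|^2/2}.
\]
They estimate $D_t$ near each critical point outside $J^{-1}(0)$ in terms of
the Hessian of $|J|^2$, and glue the local estimates. Near $J^{-1}(0)$ they
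apply the asymptotic analysis of Bismut and Lebeau \cite{BL91}.

We use the same deformation, but compare it with
$\p_t=e^{-t|J|^2/2}\,\p\,e^{t|J|^2/2}$. Let $V_a$ be the vector fields
generated by an orthonormal basis of $\g$. A few lines of exterior calculus
show that every invariant $s\in\A^{0,\bullet}(M,L)$ satisfies
\begin{equation}\label{estimate}
\tfrac12\|\p_ts\|^2+4\pi t\,\big\||J|s\big\|^2+2t\sum_a\|\iota(V_a)s\|^2
\ \le\ \|D_ts\|^2+C\|s\|^2,
\end{equation}
with $C$ independent of $t\ge0$. This one inequality replaces both parts of
the local analysis. If $D_ts$ is small, the second term makes $s$ concentrate
at $J^{-1}(0)$, the third makes it horizontal, and the first makes it a
Gaussian in the normal directions. So $s$ is close to a form coming from
$M_{red}$. We then couple $D_t$ to the Dirac operator of $M_{red}$ in a
$2\times2$ matrix whose index is the difference of the two sides of
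\eqref{QR}, and check that this matrix is invertible. The only results we
quote are the K\"ahler identities, basic elliptic theory, and the spectrum of
the harmonic oscillator.

Several ingredients have earlier sources. Besides the operator $D_t$, we take
from \cite{BL91,TZ98} the extension of forms by Gaussians, and counterparts of
the second and third terms of \eqref{estimate} occur in the Bochner formula of
\cite{TZ98}. For holomorphic circle actions on K\"ahler manifolds, Witten
\cite{W84} and Mathai-Wu \cite{MW97} already compare a deformed Dolbeault
Laplacian with another non-negative operator, modulo a Lie derivative. The
$2\times2$ matrix is a variant of a Grushin problem \cite{SZ07}; Furuta and
Matsuo \cite{FM26} use coupled operators of this kind to compare indices in
another setting. What is new, as far as we know, is the identity behind
\eqref{estimate} (Proposition \ref{identity}) and the use made of its term
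$\|\p_ts\|^2$.

\section{Dolbeault Operators on Orbifolds}

This section fixes conventions and collects the standard facts we need.
Orbifolds are understood as in \cite{M98}, so the local groups need not act
effectively. Sections of orbifold bundles are invariant sections in charts,
and all pointwise computations take place in charts. Inner products
$(\cdot,\cdot)$ and norms $\|\cdot\|$ are those of $L^2$. The letter $C$
denotes positive constants that depend neither on the parameter $t$ nor on the
sections involved.

Let $A$ be a formally self-adjoint elliptic operator of first order on a
compact orbifold. Then $A$ is self-adjoint on the Sobolev space $L^2_1$, has
compact resolvent, and satisfies
\begin{equation}\label{elliptic}
\|\nabla u\|\le C(\|Au\|+\|u\|)
\end{equation}
for any fixed connection $\nabla$; see \cite{K81,D96} for elliptic theory on
orbifolds. An odd, self-adjoint, $H$-equivariant operator $A$ with compact
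resolvent on a $\Z_2$-graded Hilbert space has an index
\[
\ind(A)=[(\ker A)^{even}]-[(\ker A)^{odd}]\in R(H).
\]
The index does not change if a bounded, odd, self-adjoint, equivariant
operator is added to $A$.

\begin{remark}
We may assume that $H$ preserves $J$, and the metric and connection on $L$.
Indeed, for $k\in H$ the difference $k^*J-J$ is constant on each component of
$M$. It is additive in $k$, so it vanishes because $H$ is compact. A
$G\times H$-invariant metric on $L$ is $e^{2f}$ times the given one, with $f$
a $G$-invariant function. Add $df$ to the connection, and then average over
$H$. Neither step changes the curvature or \eqref{kostant}.
\end{remark}

Let $I$ be a $G\times H$-invariant compatible almost complex structure, with
Riemannian metric $\omega(\cdot,I\cdot)$. The covariant exterior derivative on
$L$-valued forms decomposes as
\[
d=\nu+\pb+\p+\bar\nu,
\]
with terms of bidegrees $(-1,2)$, $(0,1)$, $(1,0)$, $(2,-1)$. The operators
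$\nu,\bar\nu$ are bundle maps. Since $d^2=-2\pi i\,\omega\wedge$ has bidegree
$(1,1)$,
\begin{equation}\label{dsquare}
\pb^2+\nu\p+\p\nu=0,\qquad
\p\pb+\pb\p=-2\pi i\,\omega\wedge{}-\nu\bar\nu-\bar\nu\nu.
\end{equation}
Let $\Lambda$ be the adjoint of $\omega\wedge$. The K\"ahler identities
\begin{equation}\label{kahler}
[\Lambda,\p]=i\pb^*,\qquad[\Lambda,\pb]=-i\p^*
\end{equation}
require only that $\omega$ be closed, not that $I$ be integrable; see
\cite{Weil} or \cite[Proposition 3.1]{CW20}. They pass from scalar to
$L$-valued forms by using a unitary frame of $L$ whose covariant derivative
vanishes at a given point.

\begin{lemma}\label{nakano}
For all $s\in\A^{0,\bullet}(M,L)$,
\[
\pb^2s=-\nu\p s,\qquad
\Big|\,\|\pb s\|^2+\|\pb^*s\|^2-\|\p s\|^2\Big|\le C\|s\|^2.
\]
\end{lemma}

\begin{proof}
For reasons of bidegree, $\nu s=0$ and $\p^*s=0$. The first claim now follows
from \eqref{dsquare}. By \eqref{kahler},
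\[
(\pb\pb^*+\pb^*\pb)-(\p\p^*+\p^*\p)=-i[\Lambda,\p\pb+\pb\p],
\]
and this is a bundle map by \eqref{dsquare}. Apply it to $s$ and pair with
$s$.
\end{proof}

\section{The Deformed Dirac Operator}

In this section $0$ need not be a regular value. Fix an invariant inner
product on $\g$ and an orthonormal basis, with $r=\dim G$ elements. Let $J_a$
be the components of $J$, let $V_a$ be the corresponding fundamental vector
fields, and write $\iota_a=\iota(V_a)$. By \eqref{kostant} and Cartan's
formula, every $G$-invariant $L$-valued form $s$ satisfies
\begin{equation}\label{cartan}
(d\iota_a+\iota_ad)s=2\pi i\,J_a\,s.
\end{equation}
Put
\[
h=\tfrac12|J|^2,\qquad v=\sum_aJ_aV_a .
\]
By \eqref{kostant} the gradient of $J_a$ is $IV_a$, so the gradient of $h$ is
$Iv$. If a real function $f$ has gradient $IY$, then
\begin{equation}\label{adjoint}
(\pb f\wedge)^*=-i\,\iota(Y^{0,1}),\qquad(\p f\wedge)^*=i\,\iota(Y^{1,0}).
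\end{equation}
For $t\ge0$ define
\[
\pb_t=e^{-th}\,\pb\,e^{th},\qquad\p_t=e^{-th}\,\p\,e^{th},\qquad
D_t=\pb_t+\pb_t^*.
\]
We regard $D$ and $D_t$ as odd operators on $\A^{0,\bullet}(M,L)$. They commute
with $G\times H$ and differ by a bundle map. Hence the restriction of $D_t$ to
$G$-invariant forms has index $\RR(M,L)^G$. Let
\[
q_t(s)=\|\pb_ts\|^2+\|\pb_t^*s\|^2-\|\p_ts\|^2.
\]

\begin{proposition}\label{identity}
For all $G$-invariant $s\in\A^{0,\bullet}(M,L)$,
\[
q_t(s)=q_0(s)+4\pi t\,\big\||J|s\big\|^2+2t\sum_a\|\iota_as\|^2.
\]
\end{proposition}

\begin{proof}
Write $\pb_t=\pb+t\eps$ and $\p_t=\p+t\eta$, where $\eps=\pb h\wedge$ and
$\eta=\p h\wedge$. Then $q_t(s)$ is a quadratic polynomial in $t$. Since
$\eta^*s=0$, we have pointwise
\[
|\eps s|^2+|\eps^*s|^2=|\pb h|^2|s|^2=|\p h|^2|s|^2=|\eta s|^2,
\]
so the coefficient of $t^2$ vanishes. The coefficient of $t$ is
$2\re(s_1,s)$, where by \eqref{adjoint}
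\[
s_1=(\eps^*\pb+\pb\eps^*-\eta^*\p)s
=-i\big(\iota(v^{0,1})\pb+\pb\,\iota(v^{0,1})+\iota(v^{1,0})\p\big)s.
\]
Comparing bidegrees, we see that $s_1$ is the $(0,\bullet)$-part of
$-i(\iota(v)d+d\iota(v))s$. By \eqref{cartan},
\[
-i\big(\iota(v)d+d\iota(v)\big)s=2\pi|J|^2s-i\sum_a dJ_a\wedge\iota_as .
\]
On $(0,\bullet)$-forms we have $-i\iota_a=(\pb J_a\wedge)^*$, again by
\eqref{adjoint}. Therefore
\[
s_1=2\pi|J|^2s+\sum_a(\pb J_a\wedge)(\pb J_a\wedge)^*s,
\]
and $(s_1,s)=2\pi\||J|s\|^2+\sum_a\|\iota_as\|^2$.
\end{proof}

\begin{theorem}\label{apriori}
The inequality \eqref{estimate} holds for all $t\ge0$ and all $G$-invariant
$s\in\A^{0,\bullet}(M,L)$.
\end{theorem}

\begin{proof}
We have
\[
\|D_ts\|^2=q_t(s)+\|\p_ts\|^2+2\re(\pb_t^2s,s).
\]
Lemma \ref{nakano} gives $q_0(s)\ge-C\|s\|^2$. Applied to $e^{th}s$, it also
gives $\pb_t^2s=-\nu\p_ts$, whence
\[
2|(\pb_t^2s,s)|\le\tfrac12\|\p_ts\|^2+C\|s\|^2.
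\]
Now use Proposition \ref{identity}.
\end{proof}

\begin{corollary}
If $J^{-1}(0)$ is empty, then $\RR(M,L)^G=0$.
\end{corollary}

\begin{proof}
For large $t$, \eqref{estimate} shows that the kernel of $D_t$ contains no
non-zero invariant form.
\end{proof}

\noindent{\bf Example:}
The signs can be checked on the cylinder $\R/\Z\times\R$, with
$\omega=dx\wedge dy$, $J=y$ and connection $d+2\pi i\,y\,dx$. An invariant
section is a function $s(y)$, which we take to have compact support. One finds
\[
\|\pb_ts\|^2=\tfrac12\int|s'+(t+2\pi)ys|^2dy,\qquad
\|\p_ts\|^2=\tfrac12\int|s'+(t-2\pi)ys|^2dy.
\]
Thus $q_t(s)=4\pi t\|ys\|^2-2\pi\|s\|^2$.

\section{Extension from the Reduced Space}

Assume now that $0$ is a regular value of $J$, and that $P=J^{-1}(0)$ is not
empty. We will choose $I$ to suit a tubular neighborhood of $P$, and use it to
extend forms from $M_{red}$ to $M$.

\subsection{A neighborhood of the zero level}

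Over a small open ball $B\subset\g^*$ around $0$, the map $J$ is a proper
submersion. Lifting the rays of $B$ horizontally, for any invariant Riemannian
metric, we obtain a $G\times H$-equivariant identification
\[
U:=J^{-1}(B)\cong P\times B
\]
under which $J$ is the projection to $B$. Let $\xi_a$ be the coordinates on
$B$, and $p:U\to P\to M_{red}$ the other projection. We shrink $B$ freely in
what follows. In particular, all the data below extend to a neighborhood of
the compact set $\overline U$.

Let $W=\ker dp\subset TU$. This invariant subbundle has the frame
$V_a,\,\p/\p\xi_a$. Along $P$,
\[
\omega(V_a,V_b)=0,\qquad\omega(V_a,\p/\p\xi_b)=\delta_{ab}.
\]
So $W$ is symplectic for small $B$, and $TU=W\oplus W^\omega$. Take an
invariant metric on $M$ for which this splitting is orthogonal, and let $I$ be
the compatible almost complex structure obtained from it by polar
decomposition. Then $I$ is invariant and preserves $W$ and $W^\omega$.

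Along $P$ the $V_a$ span a Lagrangian subbundle of $W$. Hence, for small $B$,
\begin{equation}\label{frame}
V_1,\dots,V_r,\ IV_1,\dots,IV_r\quad\text{is a frame for $W$ over $U$.}
\end{equation}
Also along $P$, the bundle $W^\omega$ is tangent to $P$, and $dp$ identifies
it symplectically with the pullback of $TM_{red}$. This gives $M_{red}$ an
$H$-invariant compatible almost complex structure. Let $D_{red}$ be the
resulting operator $\pb+\pb^*$ on $\A^{0,\bullet}(M_{red},L_{red})$, and put
\[
S=\Lambda^{0,\bullet}T^*M\otimes L,\qquad
S_{red}=\Lambda^{0,\bullet}T^*M_{red}\otimes L_{red}.
\]

By \eqref{frame}, the common kernel of the $\iota_a$ in $S|U$ is the subbundle
\[
F=\Lambda^{0,\bullet}(W^\omega)^*\otimes L
\]
of horizontal forms. Its restriction to $P$ is the pullback of $S_{red}$.
Parallel transport along the rays of $B$, for an invariant Hermitian
connection preserving degrees, extends this to an equivariant, unitary,
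degree preserving isomorphism $F\cong p^*S_{red}$. A section $u$ of $S_{red}$
is the same thing as a $G$-invariant section of $F|P$. It determines an
invariant section $\ti u(x,\xi)=u(x)$ of $F$ over $P\times B$.

Fix a connection on $S_{red}$. Equip $S|U=F\oplus F^\perp$ with the sum of its
pullback and any connection on $F^\perp$. We denote all these connections by
$\nabla$. On $F$, the derivative $\nabla_{\p/\p\xi_a}$ is simply $\p/\p\xi_a$.

\begin{lemma}\label{normal}
Every $G$-invariant $w\in\A^{0,\bullet}(M,L)$ satisfies, pointwise on $U$,
\[
|\nabla_{\p/\p\xi_a}w|\le C(|\p w|+|w|).
\]
\end{lemma}

\begin{proof}
By \eqref{frame}, $\p/\p\xi_a$ is a combination of the $V_b$ and the
$V_b^{1,0}$ with bounded coefficients. On $(0,\bullet)$-forms, the operators
\[
\nabla_{V_b}-(d\iota_b+\iota_bd)\qquad\text{and}\qquad
\nabla_{V_b^{1,0}}-\iota(V_b^{1,0})\,\p
\]
commute with functions, so they are bundle maps. The claim follows from
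\eqref{cartan}.
\end{proof}

\subsection{The extension map}

Let $\chi:M\to[0,1]$ be a smooth function of $|J|$, with compact support in
$U$ and equal to $1$ near $P$. For $t\ge1$ define
\[
E_t:\ \A^{0,\bullet}(M_{red},L_{red})\to\A^{0,\bullet}(M,L)^G,\qquad
E_tu=t^{r/4}\,\chi\,e^{-th}\,\ti u.
\]
This map is $H$-equivariant and preserves degrees. It almost intertwines the
two Dirac operators, and its range almost contains the forms of low energy:

\begin{proposition}\label{extension}
The following hold for all $t\ge1$.
\begin{enumerate}
\item[(a)] $C^{-1}\|u\|\le\|E_tu\|\le C\|u\|$.
\item[(b)] $\|D_tE_tu-E_tD_{red}u\|\le C\big(\|u\|+t^{-1/2}\|D_{red}u\|\big)$.
\item[(c)] Every $s\in\A^{0,\bullet}(M,L)^G$ lies within $L^2$-distance
$Ct^{-1/2}(\|D_ts\|+\|s\|)$ of the range of $E_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to constant factors, the Riemannian measure on $U$ is bounded above and
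below by the product measure on $P\times B$. The push-forward of the measure
on $P$ is comparable in the same sense to the measure on $M_{red}$.

(a) This holds because $t^{r/2}\int_B\chi^2e^{-t|\xi|^2}d\xi$ lies between two
positive constants.

(b) On $S$ we have $\eps^*=-i\sum_aJ_a\iota_a$, which annihilates $F$. So for
a section $w$ of $F$,
\[
D_t(e^{-th}w)=e^{-th}(Dw+2t\,\eps^*w)=e^{-th}Dw .
\]
Consequently
\begin{equation}\label{defect}
D_tE_tu-E_tD_{red}u
=t^{r/4}e^{-th}\Big(D(\chi\ti u)-\chi\,\widetilde{D_{red}u}\Big).
\end{equation}
Up to a bundle map, $D$ is the composition of $\nabla$ with the Clifford
multiplication $c(\alpha)=\alpha^{0,1}\wedge{}-(\alpha^{0,1}\wedge)^*$ by real
covectors. The same is true of $D_{red}$, with a Clifford multiplication
$c_{red}$. Moreover $\nabla\ti u$ is the pullback of $\nabla u$. The two
bundle maps $p^*(T^*M_{red}\otimes S_{red})\to S$ given by
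\[
\alpha\otimes u\mapsto c(p^*\alpha)\ti u,\qquad
\alpha\otimes u\mapsto\widetilde{c_{red}(\alpha)u}
\]
agree along $P$, because there $dp$ kills $W$ and is a complex linear isometry
on $W^\omega=W^\perp$. Their difference is therefore $O(|J|)$. It follows that
the bracket in \eqref{defect} is bounded at $(x,\xi)\in P\times B$ by
$C(|u(x)|+|\xi|\,|\nabla u(x)|)$. Since
\[
t^{r/2}\int e^{-t|\xi|^2}d\xi\le C,\qquad
t^{r/2}\int|\xi|^2e^{-t|\xi|^2}d\xi\le Ct^{-1},
\]
the norm of \eqref{defect} is at most $C(\|u\|+t^{-1/2}\|\nabla u\|)$. Now
apply \eqref{elliptic} to $D_{red}$.

(c) Put $K=\|D_ts\|+\|s\|$. By Theorem \ref{apriori},
\begin{equation}\label{three}
\|\p_ts\|\le CK,\qquad
\big\||J|s\big\|+\sum_a\|\iota_as\|\le Ct^{-1/2}K.
\end{equation}
Let $s'=\chi\pr_F(s)$, where $\pr_F$ is the orthogonal projection. We have
$1-\chi^2\le C|J|$ on $M$. On $U$ we have $|s-\pr_Fs|\le C\sum_a|\iota_as|$,
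since $F$ is the kernel of the bundle map $(\iota_1,\dots,\iota_r)$, which has
constant rank. Thus \eqref{three} gives
\begin{equation}\label{horizontal}
\|s-\chi s'\|\le Ct^{-1/2}K.
\end{equation}
Next, apply Lemma \ref{normal} to $w=e^{th}s$. As $\pr_F$ is parallel and
$h=|\xi|^2/2$, we get the pointwise bound
\begin{equation}\label{annihilation}
\Big|\Big(\frac{\p}{\p\xi_a}+t\xi_a\Big)s'\Big|\le C(|\p_ts|+|s|).
\end{equation}

The harmonic oscillator $\sum_a(\p/\p\xi_a+t\xi_a)^*(\p/\p\xi_a+t\xi_a)$ on
$\R^r$ has eigenvalues $0,2t,4t,\dots$, and its kernel is spanned by
$e^{-t|\xi|^2/2}$. For $x\in P$, consider $s'(x,\cdot)$ as a compactly
supported function on $\R^r$ with values in the fiber of $F$ at $x$. Write its
orthogonal projection to the kernel as $t^{r/4}e^{-t|\xi|^2/2}u(x)$. Then
\[
2t\int\big|s'(x,\xi)-t^{r/4}e^{-t|\xi|^2/2}u(x)\big|^2d\xi
\le\sum_a\int\Big|\Big(\frac{\p}{\p\xi_a}+t\xi_a\Big)s'(x,\xi)\Big|^2d\xi .
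\]
The section $u$ of $F|P$ is a constant multiple of
$\int s'(\cdot,\xi)e^{-t|\xi|^2/2}d\xi$. It is smooth, and it is $G$-invariant
because $G$ acts orthogonally on $\xi$. So $u$ is a section of $S_{red}$.
Integrating over $P$ and using \eqref{annihilation} and \eqref{three}, we
obtain
\[
\|\chi s'-E_tu\|\le Ct^{-1/2}K.
\]
Together with \eqref{horizontal} this proves (c).
\end{proof}

\section{Quantization}

It remains to compare the indices. By Proposition \ref{extension}(a), $E_t$
extends to a bounded map
\[
E_t:\ L^2(M_{red},S_{red})\to L^2(M,S)^G
\]
with closed range. For fixed $t$ it is also bounded on $L^2_1$. By density,
(b) and (c) remain true for sections in $L^2_1$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Reverse the $\Z_2$-grading of $L^2(M_{red},S_{red})$, and consider the operator
\[
Q_t=\begin{pmatrix}D_t&\sqrt t\,E_t\\[2pt]\sqrt t\,E_t^*&-D_{red}\end{pmatrix}
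\quad\text{on}\quad L^2(M,S)^G\oplus L^2(M_{red},S_{red}).
\]
It is odd, self-adjoint and $H$-equivariant, and it differs from
$D\oplus(-D_{red})$ by a bounded operator. Hence
\[
\ind(Q_t)=\RR(M,L)^G-\RR(M_{red},L_{red})\quad\text{in }R(H).
\]
We claim that $\ker Q_t=0$ for large $t$. Let $(s,u)\in\ker Q_t$, that is,
\begin{equation}\label{kernel}
D_ts=-\sqrt t\,E_tu,\qquad D_{red}u=\sqrt t\,E_t^*s,
\end{equation}
and define $m\ge0$ by $m^2=\|E_tu\|^2+\|E_t^*s\|^2$. By (a) and
\eqref{kernel},
\begin{equation}\label{bounds}
\|u\|\le Cm,\qquad\|D_ts\|\le\sqrt t\,m,\qquad\|D_{red}u\|\le\sqrt t\,m.
\end{equation}

Write $s=E_tu'+s^\perp$, with $s^\perp$ orthogonal to the range of $E_t$. By
(a),
\[
\|E_tu'\|^2=(E_t^*s,u')\le Cm\,\|E_tu'\|,
\]
so $\|E_tu'\|\le Cm$. By (c) and \eqref{bounds},
$\|s^\perp\|\le C(m+t^{-1/2}\|s\|)$. For large $t$ these combine to give
\begin{equation}\label{sbound}
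\|s\|\le Cm.
\end{equation}
On the other hand, \eqref{kernel} and the symmetry of $D_t$ give
\[
\sqrt t\,m^2=-(D_ts,E_tu)+(E_t^*s,D_{red}u)=(s,\,E_tD_{red}u-D_tE_tu).
\]
By (b), \eqref{bounds} and \eqref{sbound}, the right hand side is at most
$Cm^2$. So $m=0$ for large $t$, and then $u=0$ and $s=0$ by \eqref{bounds} and
\eqref{sbound}. This proves the claim, and therefore $\ind(Q_t)=0$. \qed

\begin{thebibliography}{99}

\bibitem{BL91} J.-M. Bismut, G. Lebeau,
{\em Complex immersions and Quillen metrics},
Publ. Math. IH\'ES {\bf 74} (1991), 1--298.

\bibitem{CW20} J. Cirici, S. O. Wilson,
{\em Topological and geometric aspects of almost K\"ahler manifolds via
harmonic theory}, Selecta Math. {\bf 26} (2020); arXiv:1809.01414.

\bibitem{D96} J. J. Duistermaat,
{\em The heat kernel Lefschetz fixed point formula for the spin-c Dirac
operator}, Birkh\"auser, Boston, 1996.

\bibitem{DGMW} J. J. Duistermaat, V. Guillemin, E. Meinrenken, S. Wu,
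{\em Symplectic reduction and Riemann-Roch for circle actions},
Math. Res. Lett. {\bf 2} (1995), 259--266.

\bibitem{FM26} M. Furuta, S. Matsuo,
{\em The index of mesoscopic Wilson--Dirac operators: I}, arXiv:2611.08266.

\bibitem{G94} V. Guillemin,
{\em Reduced phase spaces and Riemann-Roch}, in: Lie theory and geometry,
Progr. Math. {\bf 123}, Birkh\"auser, Boston, 1994, 305--334.

\bibitem{GS82} V. Guillemin, S. Sternberg,
{\em Geometric quantization and multiplicities of group representations},
Invent. Math. {\bf 67} (1982), 515--538.

\bibitem{JK97} L. Jeffrey, F. Kirwan,
{\em Localization and the quantization conjecture},
Topology {\bf 36} (1997), 647--693.

\bibitem{K81} T. Kawasaki,
{\em The index of elliptic operators over $V$-manifolds},
Nagoya Math. J. {\bf 84} (1981), 135--157.

\bibitem{L19} Y. Loizides,
{\em Quasi-polynomials and the singular $[Q,R]=0$ theorem},
SIGMA {\bf 15} (2019), 090.

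\bibitem{MW97} V. Mathai, S. Wu,
{\em Equivariant holomorphic Morse inequalities I: a heat kernel proof},
J. Differential Geom. {\bf 46} (1997), 78--98.

\bibitem{M96} E. Meinrenken,
{\em On Riemann-Roch formulas for multiplicities},
J. Amer. Math. Soc. {\bf 9} (1996), 373--389.

\bibitem{M98} E. Meinrenken,
{\em Symplectic surgery and the Spin$^c$-Dirac operator},
Adv. Math. {\bf 134} (1998), 240--277.

\bibitem{MS99} E. Meinrenken, R. Sjamaar,
{\em Singular reduction and quantization},
Topology {\bf 38} (1999), 699--762.

\bibitem{P01} P.-E. Paradan,
{\em Localization of the Riemann-Roch character},
J. Funct. Anal. {\bf 187} (2001), 442--509.

\bibitem{PV19} P.-E. Paradan, M. Vergne,
{\em Witten non abelian localization for equivariant $K$-theory, and the
$[Q,R]=0$ theorem}, Mem. Amer. Math. Soc. {\bf 261} (2019); arXiv:1504.07502.

\bibitem{SZ07} J. Sj\"ostrand, M. Zworski,
{\em Elementary linear algebra for advanced spectral problems},
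Ann. Inst. Fourier {\bf 57} (2007), 2095--2141.

\bibitem{SV17} A. Szenes, M. Vergne,
{\em $[Q,R]=0$ and Kostant partition functions},
Enseign. Math. {\bf 63} (2017), 471--516.

\bibitem{TZ98} Y. Tian, W. Zhang,
{\em An analytic proof of the geometric quantization conjecture of
Guillemin-Sternberg}, Invent. Math. {\bf 132} (1998), 229--259.

\bibitem{V96} M. Vergne,
{\em Multiplicities formula for geometric quantization I, II},
Duke Math. J. {\bf 82} (1996), 143--179, 181--194.

\bibitem{Weil} A. Weil,
{\em Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes},
Hermann, Paris, 1958.

\bibitem{W84} E. Witten,
{\em Holomorphic Morse inequalities}, in: Algebraic and differential topology,
Teubner-Texte Math. {\bf 70}, Teubner, Leipzig, 1984, 318--333.

\bibitem{W92} E. Witten,
{\em Two dimensional gauge theories revisited},
J. Geom. Phys. {\bf 9} (1992), 303--368.

\end{thebibliography}

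\end{document}
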